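\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\G}{\Gamma}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\sEnd}{\mathcal End}
\newcommand{\sHom}{\mathcal Hom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[The parabolic Donaldson--Uhlenbeck compactification]
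{Parabolic bundles on surfaces: a short construction of the
Donaldson--Uhlenbeck compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Balaji, Dey and Parthasarathi on
$\mu$--stable parabolic bundles over a surface with a normal crossing divisor:
the moduli space has a projective Donaldson--Uhlenbeck compactification, and in
rank two it is asymptotically non-empty and has smooth points. On Kawamata's
cover the group action can be forgotten without loss. The compactification is
then the closure of the image of one explicit polynomial invariant. The
existence statements are proved with no bound on the weights.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective surface, $\Theta$ a very ample divisor
and $D=\sum D_i$ a divisor with simple normal crossings. Moduli of parabolic
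bundles go back to Mehta and Seshadri \cite{MS} on curves and to Maruyama and
Yokogawa \cite{MY} in higher dimension. On a surface these bundles are the
holomorphic counterpart of the singular instantons of Kronheimer and Mrowka
\cite{KM}, so one expects a compactification by pairs consisting of a bundle
and a $0$--cycle. Balaji, Dey and Parthasarathi \cite{BDP} obtained one, for
rational weights, by carrying the method of Le Potier \cite{LP} and J.~Li
\cite{Li} over to equivariant sheaves on a Kawamata cover. More recently X.~Li
and Tian \cite{LT} gave a gauge-theoretic compactification in rank two, for a
smooth divisor on a Gauduchon surface.

Our purpose is to prove the main theorem of \cite{BDP} by a shorter route, in
the following form. The notation is explained in \S\ref{par}.

\begin{theorem}\label{main}
Let $M=M^{\ba}_{k,\mathbf j,\mathbf r}(r,\cP,\kappa)$ be the moduli space of
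$\mu$--stable parabolic bundles of rank $r$ and determinant $\cP$ with the
indicated invariants. Let $N$ be the least common denominator of the weights.
\begin{enumerate}
\item $M$ is a dense open subscheme of a projective scheme $\overline M$, and
set-theoretically
\begin{equation}\label{strata}
\overline M\ \subset\coprod_{l\in N^{-2}\bZ,\ l\ge0}
M^{\ba\text{-}\mathrm{poly}}_{\mathbf r}(r,\cP,\kappa-l)\times S^l_N(X),
\end{equation}
with $E_*\in M$ corresponding to $(E_*,0)$. This subset and its topology do not
depend on the choices made in the construction.
\item Let $r=2$, with arbitrary determinant and weights. There are $k_0$ and
$j_0$ such that $\mu$--stable parabolic bundles with invariants $(k,\mathbf j)$
exist whenever $k\ge k_0$ and all $j_i\ge j_0$. They also exist for any given
$\mathbf j$ once $k\ge k_0(\mathbf j)$. The relative position of the flags at
each crossing point of $D$ can be prescribed.
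\item In every case of \textup{(2)}, the bundle can be chosen to be a smooth
point of its moduli scheme.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.1]{BDP} the inclusion \eqref{strata} is written with
integers $l$ and ordinary symmetric products. One gets that form by multiplying
$\kappa$, $l$ and the cycles by $N^2$. For the unscaled second parabolic Chern
number, fractional values of $l$ do occur; see \S\ref{action}. In the body of
\cite{BDP} the cycles on the cover are further labelled by representations of
the isotropy groups. These labels are not part of \eqref{strata}, and
$\overline M$ does not record them. Parts (2) and (3) are stated in \cite{BDP}
under a bound on the weights, which we do not need.

The proof of (1) rests on two observations. First, the group $\G$ of Kawamata's
cover $Y\to X$ is generated by the inertia groups of the \emph{auxiliary}
branch curves, and these act trivially along those curves on the bundles of
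interest. A map between semistable sheaves of equal slope is determined by its
restriction to a curve. So the $\G$--action on such a sheaf is unique, and its
existence is a closed condition. Thus $M$ is a closed subscheme of a moduli
space of ordinary bundles on $Y$.

Second, to a semistable sheaf $F$ on $Y$ we attach a polynomial $\Res_F(f,A)$,
a theta function of $F|_{\{f=0\}}$ in which the equation $f$ is kept as a
variable. It is the product of the polynomial of the associated polystable
bundle and a power of the Chow form of the associated $0$--cycle. This one
formula tells us both which sheaves are identified and which are separated.
The space $\overline M$ is the closure of $M$ in a projective space of
polynomials.

For (2) and (3) we stay on $X$. The classical Serre construction gives a bundle
whose line subbundles are so negative that every parabolic structure on it is
stable.

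We therefore need no equivariant version of Quot schemes, of invariant theory
on curves, of the theorems of Bertini, Mehta--Ramanathan and Langton, or of the
Cayley--Bacharach property. We also do without the irreducibility of punctual
Quot schemes and the passage to a limit over linear systems. The ordinary
Donaldson--Uhlenbeck compactification is not assumed: it is the case $D=0$. The
main results we quote are listed in \S\S\ref{gamma}--\ref{facts}.

The ideas have the following antecedents. Biswas and Parameswaran \cite{BP}
showed that pull-back along a genuinely ramified cover of curves preserves
stability; see \cite{BKP} for parabolic bundles. Das and Majumder \cite{DM}
embed moduli of bundles on an orbifold curve in moduli on a cover.
Proposition \ref{forget} is in the same spirit. The polynomial $\Res_F$ is a
variant of Barth's curve of jumping lines \cite{Ba}, generalised by Le Potier
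\cite{LP} and Hein \cite{He}. On the plane it is classical that singular points
of a sheaf contribute linear factors to that curve (see \cite{LPT}). Theta
functions on curves enter the ordinary compactification in \cite{Li},
\cite[\S8.2]{HL} and \cite{GSTW}; another approach is in \cite{Ta}.
Section~\ref{exist} adapts \cite[\S5.1]{HL}, as does \cite{BDP}. The extension
of bundles from a curve to stable bundles is treated in general by Mathur
\cite{Ma}.

\section{Preliminaries}

Schemes are of finite type over $\bC$ and families are flat. For torsion-free
sheaves, stability always means slope stability.

\subsection{Parabolic bundles}\label{par}
A parabolic bundle $E_*$ is a vector bundle $E$ on $X$ with, for each $i$, a
flag of subbundles $E|_{D_i}=F_{i1}\supset F_{i2}\supset\cdots$ and rational
weights $0\le\alpha_{i1}<\alpha_{i2}<\dots<1$. We write $k=c_2(E)$, and
$\mathbf r=(r_{i\lambda})$ and $\mathbf j$ for the ranks and degrees of the
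graded pieces of the flags. In rank two a non-trivial flag is a line subbundle
$L_i\subset E|_{D_i}$, and we put $j_i=\deg(E|_{D_i}/L_i)$. Stability is defined
by the parabolic degree $\deg E+\sum r_{i\lambda}\alpha_{i\lambda}\deg D_i$,
degrees on $X$ being taken with respect to $\Theta$. The second parabolic Chern
number is denoted by $\kappa$.

The set $M^{\ba\text{-}\mathrm{poly}}_{\mathbf r}(r,\cP,\kappa)$ consists of
the isomorphism classes of polystable parabolic bundles with $\det E\cong\cP$
and the indicated invariants, $k$ and $\mathbf j$ being free. The set
$S^l_N(X)$ consists of the effective $0$--cycles of degree $l$ whose
coefficient at a point lying on exactly $e$ components of $D$ belongs to
$N^{-e}\bZ$.

\subsection{Kawamata's cover}\label{cover}
We recall the construction of \cite[Theorem 17]{Ka}, since its precise form
matters. Choose smooth irreducible curves $H_1,\dots,H_s$ such that
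$D+\sum H_\nu$ has simple normal crossings, and rational functions
$\varphi_\nu$ with
\[
\operatorname{div}\varphi_\nu\equiv H_\nu+D_{i(\nu)}\pmod N,
\]
where every $i$ occurs at least twice among the $i(\nu)$. General members of
$|Nq\Theta-D_i|$, $q\gg0$, will do. Let $p:Y\to X$ be the normalisation of $X$
in $\bC(X)(\varphi_1^{1/N},\dots,\varphi_s^{1/N})$.

A point of $D_i$ lies off some $H_\nu$ with $i(\nu)=i$. So, in local analytic
coordinates, $p$ extracts an $N$th root of the equation of each branch of
$D+\sum H_\nu$. Hence $Y$ is smooth, and the isotropy group above a point lying
on $e$ branches has order $N^e$. Let $\tilde D_i$ and $\tilde H_\nu$ be the
reduced inverse images of $D_i$ and $H_\nu$.

Modulo $N$, the order of $\varphi_{\nu'}$ along $H_\nu$ is $\delta_{\nu\nu'}$.
By Kummer theory the Galois group is $\G=(\bZ/N)^s$, and its $\nu$th factor is
the inertia group above $H_\nu$. Thus
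\begin{equation}\label{gen}
\G\text{ is generated by elements }\gamma_\nu
\text{ such that }\gamma_\nu\text{ fixes }\tilde H_\nu\text{ pointwise.}
\end{equation}
We polarise $Y$ by a very ample multiple $\cO(1)$ of $p^*\Theta$.

\subsection{Parabolic bundles as $\G$--bundles}\label{gamma}

\begin{definition}
A $\G$--action on a sheaf $\cF$ on $Y\times S$ is \emph{admissible} if, for each
$\nu$, the isomorphism $u_\nu:\gamma_\nu^*\cF\to\cF$ restricts to the identity
on $\tilde H_\nu\times S$.
\end{definition}

For a bundle on $Y$ it is enough to check this at general points of
$\tilde H_\nu$. The \emph{type} of a torsion-free $\G$--sheaf is the list of
representations of the inertia groups on its fibres at general points of the
$\tilde D_i$. It is locally constant in families, because representations of a
finite group are rigid.

Like \cite{BDP}, we start from the correspondence of Biswas \cite{Bi1,Bi2} (see
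also \cite{Bo}). The functor $W\mapsto E=(p_*W)^\G$ gives an equivalence between
admissible $\G$--bundles and parabolic bundles with weights in $N^{-1}\bZ$.
Locally $E$ has a frame adapted to the flags, and a frame of $W$ is obtained by
allowing each vector a pole of order $N\alpha$ along $\tilde D_i$, where
$\alpha$ is its weight on $D_i$. Families of parabolic bundles are required to
have such frames locally, and the same recipe applies to them. Under this
equivalence:
\begin{itemize}
\item fixing $(\ba,\mathbf r)$ amounts to fixing the type $\tau$ of $W$;
\item $E_*$ is stable if and only if $W$ is $\G$--stable, that is, satisfies
the stability inequality for invariant subsheaves;
\item $c_2(W)=|\G|\kappa$, and
$\det W=p^*(\det E)(\sum Nr_{i\lambda}\alpha_{i\lambda}\tilde D_i)$
equivariantly;
\item $(p_*\sEnd W)^\G$ is the sheaf of flag-preserving endomorphisms of $E$.
\end{itemize}
From now on we put
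\[
\cQ=p^*\cP\bigl(\textstyle\sum Nr_{i\lambda}\alpha_{i\lambda}\tilde D_i\bigr),
\qquad c=|\G|\kappa .
\]

\subsection{Results on ordinary sheaves}\label{facts}
Let $\cS$ (resp.\ $\cS_{\le}$) be the class of semistable torsion-free sheaves
on $Y$ of rank $r$ and determinant $\cQ$ with $c_2=c$ (resp.\ $c_2\le c$). No
group action appears in the following facts.

\smallskip\noindent
\textbf{(F1)} The sheaves in $\cS_\le$ and their direct summands form a bounded
family \cite[3.3.7, 3.4.1, 1.7.9]{HL}. Semistability, stability and local
freeness are open conditions. The stable bundles in $\cS$ have a
quasi-projective moduli scheme $M_Y$, which represents the \'etale
sheafification of the moduli functor \cite[\S4.3]{HL}.

\smallskip\noindent
\textbf{(F2)} (Langton \cite{La}.) A family of semistable sheaves over a
punctured smooth curve extends across the puncture as such a family.

\smallskip\noindent
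\textbf{(F3)} (Bogomolov \cite[7.3.5]{HL}.) A stable bundle restricts to a
stable bundle on every smooth curve in $|\cO(d)|$, once $d$ exceeds a bound
depending only on its rank and discriminant.

\smallskip\noindent
\textbf{(F4)} (\'Alvarez-C\'onsul and King \cite[\S7]{AK}.) Fix a Hilbert
polynomial $h$. For $m\gg n\gg0$ there are positive integers $a,b$ with
$ah(n)=bh(m)$ and the following property. For a $b\times a$ matrix $A$ with
entries in $H^0(\cO(m-n))$ put
\[
\theta_A(G)=\det\bigl(A:H^0(G(n))^{\oplus a}\to H^0(G(m))^{\oplus b}\bigr).
\]
Then the $\theta_A$ define a closed immersion, into a projective space, of
Simpson's moduli scheme of semistable sheaves $G$ on $Y$ with Hilbert
polynomial $h$.

\smallskip
We use (F4) only for bundles on smooth curves in $Y$. For these it says that
the $\theta_A$ do not all vanish at a semistable bundle, and that their ratios
determine a polystable bundle and detect every non-trivial first order
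deformation of a stable one.

\section{First steps of the construction}

\subsection{Forgetting the action}
If $F$ and $G$ are semistable sheaves of the same slope on $Y$, then
\begin{equation}\label{inj}
\Hom(F,G)\longrightarrow\Hom(F|_{\tilde H_\nu},G|_{\tilde H_\nu})
\quad\text{is injective.}
\end{equation}
Indeed, the kernel is $\Hom(F,G(-\tilde H_\nu))$, and $G(-\tilde H_\nu)$ is
semistable of smaller slope.

\begin{proposition}\label{forget}\leavevmode
\begin{enumerate}
\item A family $\cF$ of semistable sheaves on $Y$, parametrised by $S$, has at
most one admissible action. There is a closed subscheme $S'\subset S$ such that
$T\to S$ factors through $S'$ if and only if $\cF_T$ has one.
\item Let $F$ be a semistable sheaf with an admissible action. Then every
saturated subsheaf $F'\subset F$ of the same slope is $\G$--invariant.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The sheaf $\cF|_{\tilde H_\nu\times S}$ is flat over $S$, because the fibres
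of $\cF$ are torsion-free. The functor of homomorphisms from a coherent sheaf
to an $S$--flat one is represented by a linear scheme
$\operatorname{Spec}\operatorname{Sym}\mathcal N$, with $\mathcal N$ coherent on
$S$ \cite[7.7.8]{EGA}. So restriction is a linear map of linear schemes
\[
\mathbf{Hom}(\gamma_\nu^*\cF,\cF)\longrightarrow
\mathbf{End}(\cF|_{\tilde H_\nu\times S}).
\]
It is injective on fibres by \eqref{inj}. By Nakayama's lemma it comes from a
surjection of coherent sheaves, so it is a closed immersion. Its inverse image
under the identity section is the closed subscheme of $S$ over which the
identity lifts to a map $u_\nu:\gamma_\nu^*\cF\to\cF$, and the lift is unique.

By \eqref{gen}, the $u_\nu$ determine the action. They define one exactly when
they satisfy the relations of $\G$. These are equalities between sections of
linear schemes, hence closed conditions.

(2) The composite $\gamma_\nu^*F'\to\gamma_\nu^*F\xrightarrow{u_\nu}F\to F/F'$
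vanishes on $\tilde H_\nu$. Its source and target are semistable of the same
slope, so it is zero by \eqref{inj}. Now use \eqref{gen}.
\end{proof}

Admissibility is thus a \emph{property} of a semistable sheaf, and every
isomorphism between admissible semistable sheaves, or families of them, is
equivariant.

\begin{corollary}\label{closed}
The map $E_*\mapsto W$ identifies $M$ with a closed subscheme of $M_Y$.
\end{corollary}

\begin{proof}
A $\G$--stable admissible bundle is semistable, since its Harder--Narasimhan
filtration is invariant. It is then stable by Proposition \ref{forget}(2).

Proposition \ref{forget}(1), applied \'etale locally, shows that the admissible
bundles form a closed subscheme of $M_Y$. On it the type and the numbers
$k,\mathbf j$ are locally constant. Take the open and closed part where they
have the prescribed values. There an isomorphism $\det W\cong\cQ$ is
automatically equivariant, so it amounts to $\det E\cong\cP$. By \S\ref{gamma},
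this part represents the sheafified moduli functor of stable parabolic bundles.
\end{proof}

\subsection{The resultant of a semistable sheaf}
In this subsection the group plays no role.

\begin{definition}
Let $F\in\cS_\le$. Suppose that $F$ has a filtration whose graded sheaf $G$ is
torsion-free, with polystable double dual $W=G^{**}$. Let $Z$ be the $0$--cycle
of $W/G$. We call $(W,Z)$ a \emph{pair of $F$}.
\end{definition}

A Jordan--H\"older filtration with torsion-free factors provides a pair. Both
$G$ and the bundle $W$ lie in $\cS_\le$, and $c_2(W)=c_2(F)-\deg Z$.

By (F1), (F3), Serre duality and Serre vanishing, we can fix $d>0$ such that for
all polystable bundles $W,W'\in\cS_\le$:
\begin{gather}
\text{the stable summands of $W$ remain stable on every smooth
$C\in|\cO(d)|$,}\label{R1}\\
H^1(Y,\sHom(W,W')(-d))=0.\label{R2}
\end{gather}
The linear polynomial $h(t)=\chi(F(t))-\chi(F(t-d))$ is the same for all
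$F\in\cS_\le$. Choose $m,n,a,b$ for $h$ as in (F4), with $n$ so large that all
sheaves in $\cS_\le$ are $(n-d)$--regular. Since $0<h(n)<h(m)$, we have $a>b$.

Let $F\in\cS_\le$ and $t\in\{n,m\}$. As $[f]$ varies in $\Pi=|\cO(d)|$, the
spaces $H^0(F(t)|_{\{f=0\}})$ form a vector bundle $V_t(F)$ of rank $h(t)$,
defined by
\begin{equation}\label{V}
0\to H^0(F(t-d))\otimes\cO_\Pi(-1)\xrightarrow{\ f\ }
H^0(F(t))\otimes\cO_\Pi\to V_t(F)\to0 .
\end{equation}
In particular $\det V_t(F)\cong\cO_\Pi(\chi(F(t-d)))$.

\begin{definition}
The \emph{resultant} of $F$ is
\[
\Res_F(f,A)=\det\bigl(A:V_n(F)^{\oplus a}\to V_m(F)^{\oplus b}\bigr).
\]
\end{definition}

This is a bihomogeneous polynomial in $(f,A)$, defined up to a non-zero
constant. Its bidegree depends only on $c_2(F)$. For fixed $f$, with zero scheme
$C$, it is the function $A\mapsto\theta_A(F|_C)$.

The resultant is not zero. For let $(W,Z)$ be a pair of $F$, and let $C$ be
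smooth and disjoint from $Z$. Then $F|_C$ has a filtration with graded bundle
$W|_C$, so it is semistable by \eqref{R1}, and (F4) applies.

Let $\bP$ be the projective space of polynomials of the bidegree given by
$c_2=c$. In a family of sheaves of $\cS$ over $S$, the spaces of sections in
\eqref{V} form vector bundles on $S$, compatibly with base change. Locally on
$S$ the coefficients of the resultant are therefore regular functions, defined
up to a common unit. So $F\mapsto[\Res_F]$ defines a morphism
\[
\Phi:S\longrightarrow\bP
\]
for every such family. In particular it defines a morphism $M_Y\to\bP$.

For an effective cycle $Z=\sum Z_y\,y$, let $f(Z)=\prod f(y)^{Z_y}$ be its Chow
form. Distinct points give non-proportional linear forms $f\mapsto f(y)$, so
this polynomial determines $Z$.

\begin{lemma}\label{product}
If $(W,Z)$ is a pair of $F\in\cS$, then up to a non-zero constant
\[
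\Res_F(f,A)=\Res_W(f,A)\cdot f(Z)^{a-b}.
\]
\end{lemma}

\begin{proof}
The filtration gives a family over $\mathbb A^1$ with fibre $G$ at $0$ and $F$
elsewhere. Hence $\Phi(F)=\Phi(G)$.

Put $T=W/G$ and consider $\iota_t:V_t(G)\to V_t(W)$, a map between bundles of
equal rank. By \eqref{V} and the snake lemma, it has the same cokernel as
\[
H^0(T(t-d))\otimes\cO_\Pi(-1)\xrightarrow{\ f\ }H^0(T(t))\otimes\cO_\Pi .
\]
So the two maps have the same determinant up to a constant. A composition
series of $T$ makes the second map triangular, with diagonal entries $f(y)$.
Thus $\det\iota_t=f(Z)$. Taking determinants in
$\iota_m^{\oplus b}\circ A=A\circ\iota_n^{\oplus a}$ gives
$f(Z)^b\Res_G=\Res_W f(Z)^a$.
\end{proof}

\section{The Donaldson--Uhlenbeck compactification}

\subsection{Properties of the map $\Phi$}

\begin{proposition}\label{Phi}\leavevmode
\begin{enumerate}
\item Let $F,F'\in\cS$ have pairs $(W,Z)$ and $(W',Z')$. Then
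$\Phi(F)=\Phi(F')$ if and only if $W\cong W'$ and $Z=Z'$. In particular the
pair of a sheaf is unique.
\item If a class $\mathcal T\subset\cS$ is closed in every family, then
$\Phi(\mathcal T)$ is closed in $\bP$.
\item The morphism $\Phi:M_Y\to\bP$ is a locally closed immersion.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Lemma \ref{product} gives the ``if'' part. Conversely, let
$\Phi(F)=\Phi(F')$, and take a smooth curve $C=\{f=0\}$ disjoint from $Z+Z'$. By
the lemma, $\Res_W(f,\cdot)$ and $\Res_{W'}(f,\cdot)$ are proportional. Hence
$W|_C\cong W'|_C$, by \eqref{R1} and (F4). By \eqref{R2} this isomorphism extends
to a map $W\to W'$. Its determinant is a non-zero section of $\cO_Y$, so
$W\cong W'$. We may now cancel $\Res_W$ in the lemma, and we get $Z=Z'$.

(2) By (F1), a single family contains all sheaves of $\cS$. So each point in
the closure of $\Phi(\mathcal T)$ is the limit of $\Phi$ along a family of
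sheaves of $\mathcal T$ over a punctured curve. Extend that family by (F2). The
new fibre lies in $\mathcal T$ and maps to the given point.

(3) The map is injective by (1). Suppose that it kills a first order
deformation of $W\in M_Y$. Fix $f$ with smooth zero scheme $C$. By \eqref{R1}
and (F4), the induced deformation of $W|_C$ is trivial. By \eqref{R2} the map
$H^1(\sEnd W)\to H^1(\sEnd W|_C)$ is injective, so the deformation of $W$ is
trivial. Thus $\Phi$ is injective on tangent spaces.

Let $\partial\subset\bP$ be the image of those sheaves of $\cS$ which are not
stable bundles. It is closed by (2) and disjoint from $\Phi(M_Y)$ by (1). The
map $M_Y\to\bP\setminus\partial$ is proper. Indeed, a punctured curve in $M_Y$
carries a family after a finite base change, and this family extends by (F2).
If the limit in $\bP$ lies outside $\partial$, the new fibre is a stable bundle.
A proper morphism which is injective on points and on tangent spaces is a
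closed immersion.
\end{proof}

\subsection{Points of the compactification}
By Corollary \ref{closed} and Proposition \ref{Phi}(3), $M$ is a locally closed
subscheme of $\bP$.

\begin{definition}
The \emph{Donaldson--Uhlenbeck compactification} $\overline M$ is the schematic
closure of $M$ in $\bP$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By construction $\overline M$ is projective and contains $M$ as a dense open
subscheme.

\emph{The points.} The admissible sheaves of type $\tau$ in $\cS$ are closed in
every family, by Proposition \ref{forget}(1). So, by Proposition \ref{Phi}(2),
each point of $\overline M$ is $\Phi(F)$ for such a sheaf $F$. Let $(W,Z)$ be
the pair given by a Jordan--H\"older filtration of $F$. This filtration is
invariant, by Proposition \ref{forget}(2). Hence $\G$ acts on each stable
summand of $W$, and $Z$ is invariant.

Away from $Z$ the filtration is by subbundles, so the inertia groups have the
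same representations on the fibres of $F$ and of $W$. Thus $W$ is admissible of
type $\tau$. It corresponds to a polystable parabolic bundle $E_*$ with data
$(\ba,\mathbf r)$. The isomorphism $\det W\cong\cQ$ is equivariant, so
$\det E\cong\cP$. Put $z=p_*Z/|\G|$. The second parabolic Chern number of $E_*$
is
\[
(c-\deg Z)/|\G|=\kappa-\deg z .
\]

The point $\Phi(F)$ and the pair $(W,Z)$ determine each other, by Proposition
\ref{Phi}(1). So do $(W,Z)$ and $(E_*,z)$, because the admissible action is
unique and an invariant cycle is determined by its push-forward. Therefore
$\Phi(F)\mapsto(E_*,z)$ is well defined and injective.

\emph{Independence of the choices.} Given two systems of auxiliary curves, a
third general system can be adjoined to either. So it suffices to compare
$\overline M$ with a space $\overline M'$ built from a larger or equal system
and any permitted $d,m,n,a,b$. There is then a finite flat map $g:Y'\to Y$, and
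$W$ and $g^*W$ correspond to the same parabolic bundle.

If $F$ is as above, the pulled-back filtration shows that $g^*F$ is semistable
with pair $(g^*W,g^*Z)$. Hence $F$ and $g^*F$ give the same $(E_*,z)$. Let
$M''$ be the closure of the diagonal copy of $M$ in
$\overline M\times\overline M'$. Every point of $M''$ is a limit along a curve in
$M$, so by (F2) it has the form $(\Phi(F),\Phi'(g^*F))$. Its two entries thus
give the same $(E_*,z)$, and both projections from $M''$ are injective. They are
also proper and dominant, hence homeomorphisms for the Zariski and the
classical topology.

\emph{The coefficients.} The coefficient of $z$ at $x=p(y)$ is $Z_y/|\G_y|$. By
the independence just proved, we may assume that no $H_\nu$ passes through $x$.
Then $|\G_y|=N^e$, where $e\le2$ is the number of components of $D$ through $x$.
So $z\in S^l_N(X)$ with $l=\deg z$, which proves \eqref{strata}.
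\end{proof}

\section{Existence of stable parabolic bundles}\label{exist}

We recall the Serre construction \cite[\S5.1]{HL}. Let $\Sigma\subset X$ be a
finite set and let $L,L'$ be line bundles. An extension of
$L'\otimes\cI_\Sigma$ by $L$ is locally free if and only if its class is
non-zero in each stalk $\mathcal Ext^1(L'\otimes\cI_\Sigma,L)_x\cong\bC$,
$x\in\Sigma$. Such an extension exists if no non-zero section of
$L'\otimes L^{-1}\otimes K_X$ vanishes at $|\Sigma|-1$ points of $\Sigma$.

\begin{proposition}\label{serre}
Let $V$ be a rank two bundle on the curve $D$ with $\det V\cong\cP|_D$. For
every sufficiently large $k$ there is a rank two bundle $E$ on $X$ with
$\det E\cong\cP$, $c_2(E)=k$ and $E|_D\cong V$, such that
\begin{enumerate}
\item every invertible subsheaf $L\subset E$ has
$\deg L<\frac12\deg\cP-\deg D$;
\item $H^2(X,\sEnd_0(E)(-D))=0$, where $\sEnd_0$ denotes the trace-free part.
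\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Omega=K_X(D)$, $\cA=\cO_X(-w\Theta)$ and $\cB=\cP(w\Theta)$. Take $w$ so
large that $V\otimes\cA^{-1}$ is globally generated and
\begin{equation}\label{deg}
\deg\cA<\tfrac12\deg\cP-\deg D,\qquad \deg\cA<\deg\cB-\deg\Omega .
\end{equation}
A general section of $V\otimes\cA^{-1}$ vanishes nowhere. It presents $V$ as an
extension of $\cB|_D$ by $\cA|_D$, with class $v\in H^1(D,\cA\otimes\cB^{-1})$.

Fix an integer $q>\deg\cB-\deg\cA+|\deg\Omega|$ and a smooth curve
$C\in|q\Theta|$ not contained in $D$. Let $\Sigma$ be any set of $\ell>q^2$
points of $C\setminus D$. An effective divisor of degree less than $q$ cannot
contain $C$, so it meets $C$ in fewer than $q^2$ points. Hence:
\begin{quote}
$(*)$ No non-zero section of a line bundle of degree less than $q$ vanishes at
$\ell-1$ points of $\Sigma$.
\end{quote}
This applies to $\Lambda=\cB\otimes\cA^{-1}\otimes\Omega$. So there is a locally
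free extension of $\cB\otimes\cI_\Sigma$ by $\cA(-D)$. Let $e_0$ be the image of
its class in $\Ext^1(\cB\otimes\cI_\Sigma,\cA)$. Since $\Sigma$ misses $D$, we
have an exact sequence
\[
\Ext^1(\cB\otimes\cI_\Sigma,\cA)\to H^1(D,\cA\otimes\cB^{-1})\to
\Ext^2(\cB\otimes\cI_\Sigma,\cA(-D)),
\]
in which $e_0$ maps to zero. The last term is dual to
$H^0(\Lambda\otimes\cI_\Sigma)=0$, so $v$ lifts to a class $e$. For general
$t\in\bC$ the class $e+te_0$ is non-zero at every point of $\Sigma$. It defines
a bundle
\[
0\to\cA\to E\to\cB\otimes\cI_\Sigma\to0
\]
with $\det E\cong\cP$ and $E|_D\cong V$. The number
$c_2(E)=c_1(\cA)c_1(\cB)+\ell$ takes every large value.

Every invertible subsheaf $L\subset E$ has $\deg L\le\deg\cA$. Otherwise the map
$L\to\cB\otimes\cI_\Sigma$ would be non-zero, contradicting $(*)$. With
\eqref{deg}, this proves (1).

For (2), by Serre duality it is enough to show that every
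$\psi:E\to E\otimes\Omega$ is scalar. The induced map
$\cA\to\cB\otimes\Omega\otimes\cI_\Sigma$ is zero by $(*)$. So $\psi$ acts on
$\cA$ by some $\omega\in H^0(\Omega)$. Then $\psi-\omega\cdot\mathrm{id}$ factors
through $\cB\otimes\cI_\Sigma$, and extends across $\Sigma$ to a map
$\cB\to E\otimes\Omega$. This map is zero, because
$\deg(\cB\otimes\Omega^{-1})>\deg\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Give the bundle $E$ of Proposition \ref{serre} any flags and any weights. The
parabolic degree of a saturated rank one subsheaf $L$ is at most
$\deg L+\deg D<\frac12\deg\cP$. The parabolic slope of $E_*$ is at least
$\frac12\deg\cP$. So $E_*$ is stable.

Let $W$ be the corresponding $\G$--bundle. The obstructions to deforming it with
fixed determinant lie in $H^2(Y,\sEnd_0W)^\G=H^2(X,\mathcal E)$, where
$\mathcal E$ is the sheaf of trace-free flag-preserving endomorphisms of $E$.
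This sheaf contains $\sEnd_0(E)(-D)$, with quotient supported on the curve $D$.
Hence $H^2(X,\mathcal E)=0$, and $E_*$ is a smooth point of the moduli scheme.

It remains to choose $V$ and the flags; components with trivial flag need no
choice. Take first $V=\cO_D\oplus\cP|_D$, and let $L_i$ be a line bundle of
degree $\cP\cdot D_i-j_i$ on $D_i$. If $j_i$ is large, sections of
$V|_{D_i}\otimes L_i^{-1}$ take arbitrary values at the crossing points together
with any one further point. A general section with given non-zero values at the
crossing points therefore vanishes nowhere. It makes $L_i$ a subbundle of
$V|_{D_i}$ with prescribed fibres at those points. As $V$ is fixed, the bounds
$k_0$ and $j_0$ are independent of each other.

For arbitrary $\mathbf j$, take the bundles
$L_i\oplus(\cP|_{D_i}\otimes L_i^{-1})$, with flags $L_i$. Glue them at the
crossing points, compatibly with the determinants, so that the two lines agree
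or differ as prescribed. Apply Proposition \ref{serre} to the resulting $V$.
\end{proof}

\section{The action of Kronheimer and Mrowka at the boundary}\label{action}

We close with an example which explains the indexing in \eqref{strata}. In rank
two, with $D$ smooth and connected and $\cP$ trivial, the splitting principle
gives
\[
\kappa=k+(\alpha_2-\alpha_1)j+\alpha_1\alpha_2D^2 .
\]
Up to the normalisation of the weights this is the action of \cite{KM}, as
observed in \cite{BDP}.

Let $D$ be a line in $X=\bP^2$, with coordinates $x_0,x_1$, and let $x\in D$ be
the point $x_0=0$. Take $E$ from Proposition \ref{serre} with
$E|_D=\cO_D^{\oplus2}$. For $t\ne0$ the flag
\[
(x_0,tx_1):\cO_D(-1)\longrightarrow\cO_D^{\oplus2}
\]
defines a stable parabolic bundle $E^t_*$ with $j=1$. Away from $x$ these flags
tend, as $t\to0$, to $\cO_D\oplus0$. That flag defines a stable parabolic bundle
$E^0_*$ with $j=0$.

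On the cover we get a bundle on $Y\times\mathbb A^1$ minus
$p^{-1}(x)\times\{0\}$. Its reflexive extension is flat over $\mathbb A^1$. The
fibre at $0$ is torsion-free, and its double dual corresponds to $E^0_*$.
Comparing the values of $\kappa$, we find that in $\overline M$
\[
\lim_{t\to0}E^t_*=\bigl(E^0_*,\ (\alpha_2-\alpha_1)\,x\bigr).
\]
The action lost at $x$ is $\alpha_2-\alpha_1$, which is not an integer. This
agrees with the bubbling along $D$ described in \cite{KM}.

\end{document}
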